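\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Zbar}{\overline{\ZZ}}
\newcommand{\uZ}{\underline{\ZZ}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[The Motivic Snaith Equivalence]{On the Multiplicative Structure of the\\ Motivic Snaith Equivalence}
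\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any base scheme, the Bott-inverted suspension spectrum of $BGL$ and the periodic algebraic cobordism Thom spectrum are equivalent as $E_2$ motivic ring spectra. This refines a theorem of Gepner and Snaith, and it is best possible: over $\mathbb{Z}$, $\mathbb{Q}$ or $\mathbb{R}$ there is no $E_3$ equivalence. Over an algebraically closed field of characteristic other than $2$ there is an $E_3$ equivalence but no $E_4$ equivalence. We also show that the original equivalence is $E_1$ but in general not $E_2$, and that in characteristic $p$ it becomes $E_\infty$ after localization at $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $G$ be an $E_\infty$ monoid in motivic spaces over a scheme $S$, and let $\beta:\PP^1\to G$ be a pointed map. Inverting $\beta$ in the suspension spectrum produces an $E_\infty$ motivic ring spectrum $\Sigma^\infty_+G[1/\beta]$. Gepner and Snaith \cite{GS} carried Snaith's topological theorems \cite{Sn} over to this setting, obtaining equivalences
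$$
\Sigma^\infty_+\PP^\infty[1/\beta]\lra K
\qquad\text{and}\qquad
\theta:PMGL\lra\Sigma^\infty_+BGL[1/\beta].
$$
The first was found independently by Spitzweck and {\O}stv{\ae}r \cite{SO}. Both are now known without $\mathbb{A}^1$-invariance, by work of Annala--Iwasa \cite{AI} and Annala--Hoyois--Iwasa \cite{AHI}. The proof in \cite{AHI} also avoids a gap in the original argument for $\theta$.

The first equivalence is a map of $E_\infty$ rings (cf.\ \cite{RSO}). The second has only been known as a map of commutative monoids in the homotopy category. However, $PMGL$ is a Thom spectrum and so has an $E_\infty$ structure of its own \cite{BH}, and one would like to know how far the two multiplications agree. In topology, Hahn and Yuan \cite{HY} proved that $\Sigma^\infty_+BU[1/\beta]$ and the periodic Thom spectrum $MUP$ are equivalent as $E_2$ rings but not as $E_5$ rings. Quinn and Zhu \cite{QZ} have obtained structured Real versions of Snaith's theorems.

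These positive results depend on the vanishing of odd homotopy groups, which fails motivically: the motivic cohomology of the base, beginning with its units, contributes to the obstruction groups. The failure has consequences. Every ring map $\Sigma^\infty_+BU[1/\beta]\to MUP$ is $E_2$ by \cite{HY}, whereas we shall see that $\theta$ is not $E_2$ even over $\CC$.

Our main result (Theorem \ref{main}) is that a different comparison map does better. {\em Over every base scheme there is an equivalence of $E_2$ rings}
$$
\Sigma^\infty_+BGL[1/\beta]\simeq PMGL.
$$
Over the ring $\Zbar$ of all algebraic integers, and hence over every algebraically closed field, there is an equivalence of $E_3$ rings.

Neither statement can be improved (Theorem \ref{sharp}). There is no $E_3$ equivalence if $S$ has a residue field in which $-1$ is not a sum of two squares, and no $E_4$ equivalence if $S$ has a residue field of characteristic other than $2$. The exact degree of coherence is thus $2$ over $\ZZ$, $\QQ$ and $\RR$, and $3$ over $\CC$. We do not determine it for every individual base; over $\QQ(i)$, for instance, we only show that it is $2$ or $3$.

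\subsection{Organization of the paper}
In Section 2 we translate the problem into one about ordinary ring spectra. We solve it rationally, and also $p$-locally in characteristic $p$, where we use an idea of Bachmann \cite{Ba}. We then show that $E_2$ solutions lift along ring maps with even fiber.

Section 3 supplies the topological input, an $E_4$ equivalence between $\Sigma^\infty_+BU[1/\beta]$ and $MUP$, whose existence was posed as a question in \cite{HY}. We use the even cells of $BSU$ and $BU\langle6\rangle$, as Chadwick and Mandell do in \cite{CM}, together with a back-and-forth argument in the style of Cantor and Fra\"iss\'e. In Section 4 we lift this map to Real cobordism, following the strategy of \cite{QZ}.

The main theorem is proved in Section 5. We glue the rational, Real and characteristic $p$ solutions, and show that the resulting approximation to the cobordism of $\ZZ$ has even fiber. A related comparison of $\ZZ[1/2]$ with $\RR$ and a finite field appears in \cite{BO}. In the last section we adapt the power operation calculation of \cite{HY} to prove optimality, and we examine the original map $\theta$.

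\section{Structured Total Chern Classes}

\subsection{The two ring spectra}
We work in the $\infty$-category $\SH(S)$ of $\mathbb{A}^1$-invariant motivic spectra, and write $T$ for the pointed projective line. We regard $BGL$ as the rank zero part of $K$-theory, an $E_\infty$ monoid under Whitney sum, and put
$$
B:=\Sigma^\infty_+BGL,\qquad P:=PMGL\simeq\bigoplus_{n\in\ZZ}T^n\otimes MGL.
$$
The $E_\infty$ structure on $P$ is that of the Thom spectrum of the $J$-homomorphism \cite[\S16]{BH}. Equivalently, $P$ is obtained by inverting the bottom cell of $MGL_1$ in $\bigoplus_n\Sigma^\infty MGL_n$, with multiplication given by Whitney sum. Both $B$ and $P$ are normed spectra and are stable under base change \cite[\S16]{BH}. They are built by colimits from the actions of the groups $GL_n$ on $\mathbb{A}^n$ and their block sums, so their complex realizations are the $E_\infty$ rings $\Sigma^\infty_+BU$ and $MUP$.

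Let $x\in P^0(\PP^\infty)$ be the Euler class of the universal line bundle $\Lb$. Its formal group law gives a map from the Lazard ring $L=\pi_0MUP$ to $P^0$. By a {\em ring map} we mean a map of monoids in the homotopy category. We use the following facts and their topological counterparts.
\begin{enumerate}
\item The $P$-module $P\otimes B$ is free on the monomials in classes $b_1,b_2,\ldots$ dual to the powers of $x$ \cite[\S6]{NSO}. Ring maps $B\to P$ therefore correspond, by restriction to $\PP^\infty$, to elements $r\in1+xP^0[\![x]\!]$. We call $r$ the {\em series} of the map. The map inverts $\beta$ exactly when the linear coefficient of $r$ is a unit.
\item Ring maps $g:P\to P$ correspond, via $g\mapsto g(x)$, to elements of $xP^0[\![x]\!]$ with invertible linear coefficient \cite{PPR,GS}.
\item The map $\theta$ is an equivalence, and $\theta^{-1}$ has series $1+x$ (\cite[Corollary 3.10]{GS}, \cite[Theorem 9.3]{AHI}).
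\end{enumerate}

\begin{lem}\label{equiv}
Let $r\in1+xL[\![x]\!]$ be the series of a ring equivalence $\Sigma^\infty_+BU[1/\beta]\to MUP$, and let $1\le n\le\infty$. Then any $E_n$ map $\phi:B\to P$ with series $r$ extends to an $E_n$ equivalence $B[1/\beta]\to P$.
\end{lem}

\begin{proof}
Passage to left modules embeds $E_n$ algebras fully faithfully in $E_{n-1}$ monoidal $\SH(S)$-linear categories \cite[\S4.8.5]{HA}, and modules over $B[1/\beta]$ form the monoidal localization of $B$-modules which kills $B/\beta$. Since $\phi$ inverts $\beta$, it extends.

For $y\in xL[\![x]\!]$ with invertible linear coefficient, let $g_y$ be the corresponding endomorphism of $P$. It acts on the image of $L$ by the map $\gamma_y:L\to L$ which classifies the conjugate by $y$ of the universal formal group law. Hence $g_{y'}g_y$ corresponds to $(\gamma_{y'}y)\circ y'$. The same formula describes composition of ring endomorphisms of $MUP$, so $g_y$ is invertible whenever its topological counterpart is. This applies to $\phi\theta=g_{r-1}$.
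\end{proof}

\subsection{Reduction to ordinary ring spectra}
Write $\Gamma N$ for the spectrum of maps from the unit to $N$, and $\Gamma(O,N)$ for its value after base change to a ring $O$. Set
$$
R:=\tau_{\ge0}\Gamma(\ZZ,P),\qquad H:=\tau_{\ge0}\Gamma(\ZZ,P\otimes B).
$$
Then $H$ is an $E_\infty$ $R$-algebra, free as an $R$-module, with $\pi_0H=\pi_0R[b_1,b_2,\ldots]$ and $P\otimes_RH\simeq P\otimes B$. For an $E_\infty$ $R$-algebra $Q$, let
$$
\M_n(Q):=\{\text{$E_n$ $R$-algebra maps }H\to Q\}.
$$
This space depends only on $\tau_{\ge0}Q$, the functor $\M_n$ preserves limits, and each point has a series in $1+x\pi_0Q[\![x]\!]$.

Suppose that $\Psi$ is a colimit-preserving symmetric monoidal functor out of $\SH(\ZZ)$, such as a base change or a realization. For an $E_\infty$ $\Psi P$-algebra $D$, adjunction gives
$$
\M_n(\Gamma D)\simeq\Map_{E_n}(\Psi B,D).
$$

\begin{prop}\label{easy}
Every series over $\pi_0Q$ is realized by a point of $\M_1(Q)$. If $Q$ is rational, every series is realized by exactly one component of $\M_\infty(Q)$.
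\end{prop}

\begin{proof}
The free $E_1$ $R$-algebra on a class of degree zero is $R[\NN]$. Multiplying the maps $R[\NN]\to H$ given by the $b_i$, we obtain an $E_1$ map $\bigotimes_{i\ge1}R[\NN]\to H$, which is an isomorphism on homotopy groups. In the same way, any sequence in $\pi_0Q$ defines an $E_1$ map from this tensor product to $Q$. For the second statement, $H_\QQ$ is the free $E_\infty$ $R_\QQ$-algebra on the $b_i$.
\end{proof}

\subsection{Localization at the characteristic}
The next argument uses the $p$-local triviality of \'etale classifying spaces in characteristic $p$, as in \cite{Ba}.

\begin{prop}\label{charp}
Every series over $L$ is realized by a point of $\M_\infty(\Gamma(\FF_p,P)_{(p)})$.
\end{prop}

\begin{proof}
We work over $\FF_p$, and first show that $P_{(p)}\otimes B_\et G_+\to P_{(p)}$ is an equivalence for every finite group $G$. Let $G'$ be a Sylow $p$-subgroup. Then $B_\et G'$ is motivically contractible \cite[\S4, Proposition 3.3]{MV}. For a finite \'etale map $f:U'\to U$ of smooth schemes, the composite
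$$
P_U\lra f_*f^*P_U\simeq f_\sharp f^*P_U\lra P_U
$$
is compatible with base change. Over each residue field $k$ of $U$ it is multiplication by $\deg f\in\ZZ=MGL^{0,0}(k)$, so it is a $p$-local equivalence if the degree is prime to $p$. Apply this to the pullbacks of $B_\et G'\to B_\et G$ and take the colimit over all $U\to B_\et G$. We find that
$$
P_{(p)}\simeq P_{(p)}\otimes B_\et G'_+\lra P_{(p)}\otimes B_\et G_+
$$
has a section. The projection is a retraction of it, so both are equivalences.

Now let $D$ be $P$ or $P\otimes B$, and let $d\in\pi_0\Gamma D$. As $D$ is normed, the multiplicative monoid $\Omega^\infty D$ has finite \'etale transfers \cite[\S7]{BH}. By Yoneda's lemma, $d$ determines an $E_\infty$ map to $\Omega^\infty D$ from the stack $\coprod_nB_\et\Sigma_n$ of finite \'etale schemes. By the first paragraph, the degree map from this stack to $\NN$ is a $P_{(p)}$-equivalence. We obtain a map of $E_\infty$ $P_{(p)}$-algebras $P_{(p)}[\NN]\to D_{(p)}$ which sends the generator to $d$. The first part of the proof of Proposition \ref{easy} now applies with $E_\infty$ in place of $E_1$.
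\end{proof}

\subsection{A lifting criterion}

\begin{prop}\label{lift}
Let $Q\to Q'$ be a map of $E_\infty$ $R$-algebras with fiber $I$. Suppose that $\pi_iI=0$ for $i=0$ and for all odd $i\ge-1$. Then $\pi_0\M_2(Q)\to\pi_0\M_2(Q')$ is surjective.
\end{prop}

\begin{proof}
Pass to connective covers, which replaces $I$ by $\tau_{\ge0}I$, and put $\Lambda=\pi_0Q=\pi_0Q'$. The Moore--Postnikov tower presents $Q$ as the limit of
$$
\cdots\lra Q_4\lra Q_2\lra Q_0=Q',
$$
where $Q_k\to Q_{k-2}$ has fiber $\Sigma^k\pi_kI$. This map is a square-zero extension \cite[\S7.4.1]{HA}, and so it is a pullback of $\Lambda\to\Lambda\oplus\Sigma^{k+1}\pi_kI$. It is therefore enough to show that, for even $k>0$, the fibers of
$$
\M_2(\Lambda\oplus\Sigma^{k+1}\pi_kI)\lra\M_2(\Lambda)
$$
are connected.

Here we may replace $H$ by the discrete polynomial algebra $H\otimes_R\Lambda$. After translating its generators, the given point of $\M_2(\Lambda)$ is the augmentation of the monoid algebra $\Lambda[\bigoplus_i\NN]$. The fiber is thus
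$$
\Map_{E_2}\big(\textstyle\bigoplus_i\NN,K(\pi_kI,k+1)\big)\simeq
\Map_*\big(K(\textstyle\bigoplus_i\ZZ,2),K(\pi_kI,k+3)\big).
$$
It is connected because $K(\bigoplus_i\ZZ,2)$ has only even cells and $k+3$ is odd.
\end{proof}

\section{Complex Cobordism}

\subsection{Even cells}
Let $\Sph\{V\}$ denote the free $E_4$ ring on a spectrum $V$, and let $F:=\Sph\{S^2\}[1/u]$, where $u$ is the generator. In this section we work with $E_4$ rings under $F$. For such a ring $C$ and a class $\alpha\in\pi_{2k-1}C$, let $C\cup_\alpha e$ be the pushout of $\Sph\leftarrow\Sph\{S^{2k-1}\}\to C$. On rings under $C$ it corepresents the space of nullhomotopies of $\alpha$. We call a map {\em even} if it is equivalent to a finite composite of such cell attachments.

Even maps are stable under cobase change. In particular, a cell whose attaching class lifts to an earlier stage may be attached at that stage. By the universal property, multiplying $\alpha$ by a power of $u$ does not change $C\cup_\alpha e$. Likewise, a pair of attaching classes of equal degree may be changed by an element of $GL_2(\ZZ)$.

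\begin{defn}
A sequence of even maps $F=C_0\to C_1\to\cdots$ is {\em ample} if its colimit has no odd homotopy groups and, for each $m$, there is an even map $C_m\cup_0e\to C_{m'}$ under $C_m$ for some $m'>m$.
\end{defn}

\begin{prop}\label{unique}
Any two ample sequences have equivalent colimits.
\end{prop}

\begin{proof}
Let $(C_m)$ be ample, and let $g:D\to C_m$ and $D\to D'$ be even. We claim that for all large $m'$ the composite $D\to C_{m'}$ extends to an even map $D'\to C_{m'}$. By induction we may assume that $D'=D\cup_\alpha e$. The class $g(\alpha)$ has odd degree, so it vanishes in some $C_j$. Then
$$
D'\lra D'\amalg_DC_j\simeq C_j\cup_0e\lra C_{m'}
$$
is the required map.

Let $(C'_n)$ be another ample sequence. Given an even map $C_m\to C'_n$, the claim with $g$ the identity provides an even map $C'_n\to C_{m'}$, with $m'>m$, such that the composite is the structure map. Start from $C_0=C'_0$ and alternate the roles of the two sequences. The result is a single sequence containing cofinal subsequences of both.
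\end{proof}

\subsection{Two skeletal filtrations}
Put
$$
X:=BU\langle6\rangle=\Omega^\infty\Sigma^6ku,\qquad Y:=BSU=\Omega^\infty\Sigma^4ku,
$$
so that $\Omega^4X=BU$ and $\Omega^4Y=\ZZ\times BU$. Both spaces have free homology, concentrated in even degrees (for $X$, see \cite[\S4]{AHS}), and we give them cell structures with only even cells. For subcomplexes $X'$ and $Y'$ containing the bottom cell, define
$$
M(X'):=\Sigma^\infty_+\Omega^4X'[1/\beta],\qquad
M(Y'):=\text{the Thom spectrum of }\Omega^4Y'\to\ZZ\times BU.
$$
Thus $M(X)=\Sigma^\infty_+BU[1/\beta]$ and $M(Y)=MUP$.

Both bottom cells give $F$. For $X$, this is because $\Omega^4S^6$ is the free $E_4$ space on the pointed space $S^2$. For $Y$, the Thom spectrum of the free $E_4$ space on a point of rank one is $\Sph\{S^2\}$. The resulting map $F\to M(S^4)$ splits, according to rank, into maps of bounded below spectra. These are homology isomorphisms by the Thom isomorphism and the group completion theorem.

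Let $Z$ be $X$ or $Y$, let $Z'$ be such a subcomplex, and let $V$ be the fiber of $Z'\to Z$. Since $\Omega^4V\to\Omega^4Z$ is trivialized, there is a map $\Sigma^\infty_+\Omega^4V\to M(Z')$. It gives a homomorphism, natural in $Z'$,
$$
\partial:\pi_{2k+4}(Z,Z')\cong\pi_{2k-1}\Omega^4V\lra\pi_{2k-1}M(Z').
$$
If $Z''$ is obtained from $Z'$ by adding a cell $c$ of dimension $2k+4$, then $\Omega^4Z''$ is the pushout of $E_4$ spaces $*\leftarrow\Omega^4\Sigma^4S^{2k-1}\to\Omega^4Z'$. The Thom spectrum functor is a symmetric monoidal left adjoint, so
$$
M(Z'')\simeq M(Z')\cup_{\partial c}e.
$$
The skeleta of $Z$ therefore give a sequence of even maps from $F$, with colimit $M(Z)$.

\subsection{The filtrations are ample}

\begin{lem}\label{binom}
Let $C$ be a homotopy commutative ring spectrum, let $n\ge2$, and let $y\in\tilde C^*(\CC\PP^{n-1})$ restrict to a unit on $S^2$. Then the composite $o\in\pi_*C$ of $y$ with the attaching map of the top cell of $\CC\PP^n$ is killed by $\binom ni$ for $0<i<n$.
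\end{lem}

\begin{proof}
Let $W=\CC\PP^i\times\CC\PP^{n-i}$, with $(2n-2)$-skeleton $W'$. Monomials in the two pullbacks of $y$ generate $C^*(W')$, so $C^*(W)\to C^*(W')$ is onto. A cellular map $W\to\CC\PP^n$ classifying the tensor product has degree $\binom ni$ on the top cell. Thus $\binom nio$ is the obstruction to extending the pullback of $y$ from $W'$ to $W$, and it vanishes.
\end{proof}

\begin{prop}\label{top}
Both skeletal sequences are ample. Consequently there is an $E_4$ map $f:\Sigma^\infty_+BU\to MUP$ which induces an equivalence $\Sigma^\infty_+BU[1/\beta]\simeq MUP$.
\end{prop}

\begin{proof}
The colimits have even homotopy groups by the theorems of Milnor and Snaith. It remains to find trivially attached cells beyond any given stage.

Let $q\ge5$ be a prime and let $Z'$ be the $2q$-skeleton of $Z$. Then $\pi_{2q+2}(Z,Z')\cong H_{2q+2}Z$, and the next skeleton can be built using any basis of this group. Let $h\in H_{2q+2}Z$ be the image of the top cell under a cellular map $\Sigma^4\CC\PP^{q-1}\to Z$ adjoint to $\Lb-1$. Decomposable cohomology classes vanish on $h$, and $\mathrm{ch}_{q+1}(h)=1/(q-1)!$. So the Chern class $c_{q+1}$ and the power sum $s_{q+1}$ satisfy
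$$
c_{q+1}(h)=\pm q,\qquad s_{q+1}(h)=q(q+1).
$$

Suppose that $Z=X$ and $q\equiv1\pmod 6$. As $H^4X=0$, the Steenrod relation $\mathrm{P}^1s_2=2s_{q+1}$ shows that $s_{q+1}$ is divisible by $q$ in $H^*X$. Integral classes thus take the coprime values $q$ and $q+1$ on $h$, so $h$ belongs to a basis. Now $\partial h$ is the class $o$ of Lemma \ref{binom} for the map $\Sigma^\infty\CC\PP^{q-2}\to M(X')$, with $n=q-1$. Since $q-1$ is not a prime power, the binomial coefficients have no common factor, and $\partial h=0$. There are infinitely many such $q$, so the first sequence is ample.

Suppose that $Z=Y$. The primitive elements of $H_{2q+2}Y$ are generated by the class $v$ dual to $c_{q+1}$, which belongs to a basis, and $h=\pm qv$. The Thom spectrum of $\Lb-1$ over $\CC\PP^j$ is $\Sigma^{-2}\Sigma^\infty\CC\PP^{j+1}$. Lemma \ref{binom} with $n=q$ therefore gives $q\,\partial h=0$, that is, $q^2\partial v=0$.

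We show that $\partial v$ comes from $F$. Let $\alpha_1\in\pi_{2q+1}S^4$ be the class detected by $\mathrm{P}^1$. As $\pi_{2q+1}Y=0$, the bottom cell extends to a map $S^4\cup_{\alpha_1}e^{2q+2}\to Y$, which defines a class $w\in\pi_{2q+2}(Y,S^4)$. Its image in homology is primitive, and $\mathrm{P}^1c_2$ is nonzero on it. So this image is $av$ with $a$ prime to $q$.

The class $\partial w\in\pi_{2q-3}F$ lies in the rank zero summand. It is torsion, since the rational homology of $\Omega^4_0S^4$ lies in degrees $0$ and $3$. It maps to $a\,\partial v$. Hence some multiple $\delta_q$ of $\partial w$ has $q$-power order and maps to $\partial v$.

Given a stage of the sequence, choose two distinct primes $q,q'$ whose cells $v$ come after it. These two cells may be attached first, along $\delta_q$ and $\delta_{q'}$. Multiplying by powers of $u$, we move both classes to degree $-1$. Their orders are coprime, so the map $\ZZ^2\to\pi_{-1}F$ which they define kills a primitive vector. After a change of basis, one of the two cells is trivially attached. The second sequence is thus ample, and Proposition \ref{unique} applies.
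\end{proof}

We fix such a map $f$, and from now on $r\in1+xL[\![x]\!]$ denotes its series.

\section{Real Cobordism}

\subsection{The Real form of $BU\langle6\rangle$}
Let $\sigma$ be the sign representation of $C_2$ and let $\rho=1+\sigma$. Recall the cofiber sequence $\Sigma^\rho k\RR\to k\RR\to H\uZ$ for connective Real $K$-theory \cite{Du}. The $C_2$-space $X_\RR:=\Omega^\infty\Sigma^{3\rho}k\RR$ has underlying space $X$, and $\Omega^{2\rho}X_\RR=BU_\RR$. The following lemma is of the kind proved for Real Wilson spaces by Hill and Hopkins \cite{HH}; we give a direct argument.

\begin{lem}\label{pure}
The $H\uZ$-module $H\uZ\otimes X_{\RR+}$ is a sum of modules $\Sigma^{n\rho}H\uZ$.
\end{lem}

\begin{proof}
The ring $H_*X$ is generated by the image of $H_*(\CC\PP^\infty)^3$ under the product of the three orientation classes \cite[Theorem 2.29]{AHS}. This map and the addition on $X$ are equivariant, and $H\uZ$ is Real oriented. So every class in $H_{2n}X$ lifts to an equivariant class of degree $n\rho$. Lifting a basis, we get a module map
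$$
\kappa:N=\bigoplus_i\Sigma^{n_i\rho}H\uZ\lra H\uZ\otimes X_{\RR+}
$$
which is an underlying equivalence. The rational homology of $X$ shows that $\sum_it^{n_i}=\prod_{j\ge3}(1-t^j)^{-1}$.

It remains to consider the geometric fixed points $\Phi\kappa$. The spectrum $\Phi H\uZ\simeq\bigoplus_{j\ge0}\Sigma^{2j}H\FF_2$ is the connective cover of $H\ZZ^{tC_2}$. Projecting to each summand, we see that $\pi_*\Phi N\to\pi_*N^{tC_2}$ is injective. Since $\kappa$ is an equivalence on Tate spectra, $\pi_*\Phi\kappa$ is injective. So it is enough to bound the mod $2$ Poincar\'e series of $X_\RR^{C_2}$ by $\prod_{j\ge3}(1-t^j)^{-1}$.

By the cofiber sequence above, $X_\RR^{C_2}$ is the fiber of a map $BSO\to K(\uZ,2\rho)^{C_2}$. The nonzero homotopy groups of the target are $\pi_2=\ZZ/2$ and $\pi_4=\ZZ$. The map is an isomorphism on $\pi_2$, as the fiber is $2$-connected. Hence there is a fibration
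$$
K(\ZZ,3)\lra X_\RR^{C_2}\lra BSpin.
$$
The mod $2$ cohomology of $K(\ZZ,3)$ is polynomial on generators of degrees $2^k+1$ for $k\ge1$. That of $BSpin$ is polynomial on one generator in each of the remaining degrees $j\ge3$. The Serre spectral sequence gives the bound.
\end{proof}

\subsection{A Real lift of $f$}
Write $\Real$ for base change to $\RR$ followed by $C_2$-equivariant Betti realization. Then $\Real B=\Sigma^\infty_+BU_\RR$, and
$$
E:=\Real P\simeq\bigoplus_{n\in\ZZ}\Sigma^{n\rho}MU_\RR.
$$
By Hu--Kriz \cite{HK}, $\pi^{C_2}_{n\rho-1}E=0$ and the restriction $\pi^{C_2}_{n\rho}E\to\pi_{2n}MUP$ is bijective. Realization preserves norms \cite[\S11]{BH}. The units of $E$ therefore form a connective genuine $C_2$-spectrum $gl_1E$, whose transfer is the norm.

\begin{prop}\label{real}
There is an $E_2$ map $f_\RR:\Sigma^\infty_+BU_\RR\to E$ whose underlying $E_2$ map is $f$.
\end{prop}

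\begin{proof}
The $C_2$-space $GL_1E$ is a union of components of $\Omega^\infty E$. For $n\ge1$, it follows that the Mackey functor $\underline\pi_{n\rho-1}gl_1E$ vanishes and that $\underline\pi_{n\rho}gl_1E$ is constant, with value $\pi_{2n}MUP\cong L$. These Mackey functors determine the slices in degrees $2n-1$ and $2n$ (\cite[\S4]{HHR}, \cite[\S2]{HM}). So the positive slice cover $g$ of $gl_1E$ is the limit of a tower with layers $\Sigma^{n\rho}H\underline L$, $n\ge1$. Its underlying spectrum is $sl_1MUP$.

The $E_4$ map $f$ corresponds to a map $\Sigma^\infty X\to\Sigma^4sl_1MUP$. We lift this to an equivariant map $\Sigma^\infty X_\RR\to\Sigma^{2\rho}g$, one layer at a time. By the cofiber sequence $C_{2+}\to S^0\to S^\sigma$, the obstructions lie in the groups
$$
[\Sigma^{\sigma-1}\Sigma^\infty X_\RR,\Sigma^{(n+2)\rho}H\underline L]^{C_2}.
$$
By Lemma \ref{pure}, these are retracts of products of groups $\pi^{C_2}_{j\rho-2}H\underline L$. Such a group vanishes for $j\le0$ by connectivity. For $j>0$ it is $\tilde H^{2-j}(S^{j\sigma}/C_2;L)$, which is also zero.

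The lift therefore exists. Applying $\Omega^{2\rho}=\Omega^2\Omega^{2\sigma}$ to its adjoint gives an equivariant double loop map $BU_\RR\to GL_1E$, as required.
\end{proof}

\subsection{Rationalization}
The map $f_\RR$ is a point of $\M_2(E^{C_2})$ with series $r$. We need to compare it with the rational $E_\infty$ map of Proposition \ref{easy}.

\begin{lem}\label{rational}
The image of $f$ in $\M_3(MUP_\QQ)$, and the image of $f_\RR$ in $\M_2(E^{C_2}_\QQ)$, lie in the components of the $E_\infty$ maps with series $r$.
\end{lem}

\begin{proof}
We have $\M_n(MUP_\QQ)\simeq\Map_*(B^nBU,B^nSL_1MUP_\QQ)$. For $n=3$, the two maps to be compared are $H$-maps, since both are $E_4$. Having the same series, they agree on homotopy groups. But an $H$-map from $B^3BU$ to a rational infinite loop space is given by primitive rational cohomology classes, and these are determined by their values on homotopy groups. This proves the first statement.

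The geometric fixed points of $MU_\RR$ form $MO$, which is rationally trivial. Hence $\M_2(E^{C_2}_\QQ)\simeq\M_2(MUP_\QQ)^{hC_2}$. Now $\M_2(MUP_\QQ)$ is the infinite loop space of a rational spectrum with $C_2$-action, so the components of its homotopy fixed points inject into its components. The second statement thus follows from the first.
\end{proof}

\section{Algebraic Cobordism}

\subsection{An arithmetic square}
Let $O$ be $\ZZ$ or $\Zbar\subset\CC$. For $N\in\SH(\ZZ)$, let $\Gamma_\infty N$ denote $(\Real N)^{C_2}$ in the first case, and the underlying spectrum of $\Real N$ in the second. Define $E_\infty$ $R$-algebras
$$
Q:=\Gamma_\infty P\times\prod_p\Gamma(O/p,P)_{(p)},\qquad
R':=\Gamma(O,P)_\QQ\times_{Q_\QQ}Q.
$$
We shall construct our map over $R'$ and lift it along $\Gamma(O,P)\to R'$.

For a prime $\ell$, let $\Sph/\ell^\infty$ be the Moore spectrum of $\ZZ/\ell^\infty$, and put
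$$
\Theta_\ell(N):=\fib\big(\Gamma(O,N)\lra\Gamma_\infty N\times\Gamma(O/\ell,N)\big)\otimes\Sph/\ell^\infty.
$$
Since $\ell$ is invertible on the remaining factors of $Q$, we have
\begin{equation}\label{fiber}
\fib\big(\Gamma(O,P)\to R'\big)\simeq\bigoplus_\ell\Sigma^{-1}\Theta_\ell(P).
\end{equation}

The functor $\Theta_\ell$ preserves colimits. By the localization theorem \cite{MV}, it kills any $N$ for which $N_{(\ell)}$ vanishes over $\ZZ[1/\ell]$. This is the reason for including the fibers $O/p$ in $Q$: we will need no $p$-adic information about algebraic cobordism in characteristic $p$.

We use the following results.
\begin{enumerate}
\item[(a)] Spitzweck's spectrum $H\ZZ\in\SH(\ZZ)$ represents motivic cohomology over fields and over rings of integers. For suitable polynomial generators $t_i$ of $L$, the map $MGL/(t_1,t_2,\ldots)\to H\ZZ$ is an $\ell$-local equivalence over $\ZZ[1/\ell]$ \cite{Ho,Sp}.
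\item[(b)] We have $\Real H\ZZ\simeq H\uZ$. With torsion coefficients and in nonnegative weights, realization identifies the motivic cohomology of $\RR$ with the Bredon cohomology of a point, and that of $\overline\QQ$ with the singular cohomology of a point (see \cite[\S4]{HO} and \cite[Chapter VI]{We}).
\item[(c)] If $N$ is very effective over a Noetherian scheme of dimension $d$, then $\Gamma N$ is $(-d)$-connective \cite[\S3]{SS}.
\end{enumerate}
Statements over $\Zbar$ are obtained by passing to the colimit over rings of integers.

\subsection{The fiber is even}
Call an integer $i\ge0$ {\em excluded} if $O=\Zbar$, or if $O=\ZZ$ and $i$ is even or equal to $1$.

\begin{lem}\label{HZ}
If $i$ is excluded, then $\pi_i\Theta_\ell(T^n\otimes H\ZZ)=0$ for all $n\in\ZZ$.
\end{lem}

\begin{proof}
For $n<0$ only $\Gamma_\infty$ contributes, and it does so in negative degrees. For $n=0$ we are taking the fiber of a split injection of discrete groups, which lies in degree $-1$. For $n\ge1$ the term $\Gamma(O/\ell,-)$ drops out, because the motivic cohomology groups of a finite field of characteristic $\ell$ in positive weights are finite of order prime to $\ell$. Write $H^j(-)$ for motivic cohomology with coefficients in $\ZZ/\ell^\infty(n)$.

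Let $O=\Zbar$ and $n\ge1$. In the localization sequences of rings of integers, the transition maps multiply the terms supported at closed points by ramification indices. These torsion terms therefore vanish in the colimit, and $H^*(\Zbar)\cong H^*(\overline\QQ)$. By (b), $\Theta_\ell(T^n\otimes H\ZZ)=0$.

Let $O=\ZZ$. By (b), we are comparing $H^*(\ZZ)$ with $H^*(\RR)$. For $n=1$ they agree, since $\mathrm{Pic}(\ZZ)=0$ and $\RR^\times/\ZZ^\times$ is uniquely divisible.

For $n\ge2$, the localization sequence shows that $H^j(\ZZ)=H^j(\ZZ[1/\ell])$ and that this group vanishes for $j>n$, as does $H^j(\RR)$. For $j\le n$, the norm residue theorem and \cite[Theorem 1.2]{Ge} identify our map with
$$
H^j_\et(\ZZ[1/\ell],\ZZ/\ell^\infty(n))\lra H^j_\et(\RR,\ZZ/\ell^\infty(n)).
$$
This is injective for $j=0$. It is surjective for $j=1$: the target vanishes for odd $\ell$, and for $\ell=2$ it is killed by $2$ and so is generated by the image of the class of $-1$ in $H^1_\et(\RR,\ZZ/2)$.

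For $j\ge2$ the map is bijective. Indeed, $H^2_\et(\ZZ[1/\ell],\ZZ_\ell(n))$ is finite, and restriction to $\RR$ is an isomorphism in degrees at least $3$ by Tate's theorem (see \cite[VI.8, VI.9]{We}). So the Bockstein identifies our map with the isomorphism on $H^{j+1}_\et(-,\ZZ_\ell(n))$.

The relative cohomology is thus concentrated in degree $1$. In other words, $\Theta_\ell(T^n\otimes H\ZZ)$ is concentrated in homotopy degree $2n-1\ge3$, which is not excluded.
\end{proof}

\begin{prop}\label{even}
If $i$ is excluded, then $\pi_i\Theta_\ell(P)=0$.
\end{prop}

\begin{proof}
Very effective spectra have connective realizations. Together with (c), this shows that $\Theta_\ell(T^m\otimes N)$ is $(m-1)$-connective for very effective $N$ and $m\ge0$.

Put $N_k=MGL/(t_k,t_{k+1},\ldots)$, which is very effective. We show by induction on $k$ that $\pi_i\Theta_\ell(T^n\otimes N_k)=0$ for all $n$. The case $k=1$ follows from (a) and Lemma \ref{HZ}. The cofiber sequence
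$$
T^k\otimes N_{k+1}\stackrel{t_k}{\lra}N_{k+1}\lra N_k
$$
and the inductive hypothesis show that $\pi_i\Theta_\ell(T^{n+jk}\otimes N_{k+1})$ surjects onto $\pi_i\Theta_\ell(T^n\otimes N_{k+1})$ for every $j\ge0$. The source vanishes for large $j$, which completes the induction.

The fiber of $MGL\to N_k$ is the tensor product of $T^k$ with a very effective spectrum. Taking $k$ large gives $\pi_i\Theta_\ell(T^n\otimes MGL)=0$. Now sum over $n$.
\end{proof}

\begin{lem}\label{inj}
The map $\pi_0\Gamma(O,P)\to\pi_0\Gamma(O,P)_\QQ\times\pi_0Q$ is injective.
\end{lem}

\begin{proof}
By \eqref{fiber} and Proposition \ref{even}, $\pi_0\Gamma(O,P)\cong\pi_0R'$. By the Mayer--Vietoris sequence, it is enough that $\pi_1Q\to\pi_1Q_\QQ$ be onto, that is, that $\pi_1Q\otimes\ZZ/\ell^\infty=0$ for all $\ell$. This holds because $\pi_1\Gamma_\infty P$ and $\pi_1\Gamma(O/\ell,P)$ are torsion.For the first group, use that $MUP$ is even. For the second, use that $MGL_\QQ$ is a sum of spectra $T^n\otimes H\QQ$ \cite[\S10]{NSO}, and that finite fields have no rational motivic cohomology in positive weights.
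\end{proof}

\subsection{The equivalence}

\begin{thm}\label{main}
Over every scheme $S$ there is an equivalence of $E_2$ motivic ring spectra
$$
\Sigma^\infty_+BGL[1/\beta]\simeq PMGL.
$$
If $S$ is a $\Zbar$-scheme, there is an equivalence of $E_3$ motivic ring spectra.
\end{thm}

\begin{proof}
By base change we may take $S=\operatorname{Spec}O$. Let $n=2$ if $O=\ZZ$ and $n=3$ if $O=\Zbar$. By Lemma \ref{equiv}, it is enough to find a point of $\M_n(\Gamma(O,P))$ with series $r$.

Proposition \ref{easy} gives an $E_\infty$ point with series $r$ over $\Gamma(O,P)_\QQ$. Proposition \ref{charp} gives one over $\prod_p\Gamma(O/p,P)_{(p)}$. Over $\Gamma_\infty P$ we take the point $f_\RR$ if $O=\ZZ$, and $f$ if $O=\Zbar$. The two resulting points of $\M_n(Q_\QQ)$ lie in the same component. For the factor $(\Gamma_\infty P)_\QQ$ this is Lemma \ref{rational}, and for the other factor it is the uniqueness in Proposition \ref{easy}. A path between them defines a point of $\M_n(R')$.

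If $O=\Zbar$, then \eqref{fiber} and Proposition \ref{even} show that $\Gamma(O,P)\to R'$ is an equivalence on connective covers. If $O=\ZZ$, they show that this map satisfies the hypothesis of Proposition \ref{lift}. In either case the point lifts to $\M_n(\Gamma(O,P))$, and by Lemma \ref{inj} the lift has series $r$.
\end{proof}

\section{Optimality and Applications}

\subsection{Power operations}
The calculation in this subsection is that of Hahn and Yuan \cite[\S3]{HY}. What is different motivically is that the Euler class of the sign representation, and its square, can be nonzero on smaller projective spaces than in topology.

Let $k$ be a field of characteristic other than $2$, and let $W=\RR\PP^{n-1}$, regarded as a constant motivic space over $k$. The sign representation defines a line bundle $\sigma$ on $W$. Let $z\in H^{2,1}(W,\ZZ)$ be its first Chern class, so that $2z=0$. Let
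$$
D:=P\otimes_{MGL}H\ZZ\simeq\bigoplus_mT^m\otimes H\ZZ,
$$
an $E_\infty$ $P$-algebra with $D^0=\ZZ$.

\begin{lem}\label{power}
Let $\phi:B\to D$ be an $E_n$ map with series $s=1+a_1x+a_2x^2+\cdots$, where $a_1$ is odd. If $z\ne0$, then $a_2+a_3$ is odd. If $z^2\ne0$, then $a_2+a_3$ is even. In particular, $z^2=0$.
\end{lem}

\begin{proof}
The space of unordered pairs of distinct points in $\RR^n$ is equivalent to $W$. It parametrizes a squaring operation $\mathcal P:D^0(U)\to D^0(U\times W)$. This operation is multiplicative and satisfies $\mathcal P(a+b)=\mathcal Pa+\mathcal Pb+2ab$, because the transfer of $1$ along the double cover is $2\in H^{0,0}(W,\ZZ)$.

The corresponding operation for Whitney sum takes a virtual bundle $\xi$ to $\xi\otimes(1+\sigma)$. The Euler class is an $E_\infty$ map from vector bundles to the multiplicative monoid $\Omega^\infty P$, so $\mathcal Px=x(x+z)$. Applying the $E_n$ map $\phi$ to $\xi=\Lb-1$, we find that
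$$
s(x)\,s(x+z)=s(z)\,\mathcal P(s(x)).
$$
The powers of $z$ lie in different weights, and each nonzero positive power has order $2$. We may therefore compare its coefficients modulo $2$, replacing $\mathcal P(s(x))$ by $\sum_ia_ix^i(x+z)^i$. The coefficient of $zx^2$ is $a_2+a_3$ on the left and $1$ on the right. The coefficient of $z^2x^2$ is $a_2+a_3$ on the left and $0$ on the right.
\end{proof}

\begin{thm}\label{sharp}
If $S$ has a residue field in which $-1$ is not a sum of two squares, then $\Sigma^\infty_+BGL[1/\beta]$ and $PMGL$ are not equivalent as $E_3$ rings. If $S$ has a residue field of characteristic other than $2$, they are not equivalent as $E_4$ rings.
\end{thm}

\begin{proof}
An $E_n$ equivalence would give, over the residue field $k$, an $E_n$ map $B\to D$ with $a_1=\pm1$. By Lemma \ref{power}, it is enough to show that $z^2\ne0$.

Let $n=3$. The truncations $\ZZ(m)(k)\to K^M_m(k)[-m]$ are multiplicative. They carry $z$ to the class in $H^1(\RR\PP^2;k^\times)$ given by $-1$, and hence $z^2$ to
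$$
\{-1,-1\}\in K_2^M(k)/2=H^2(\RR\PP^2;K_2^M(k)).
$$
This symbol is nonzero when $-1$ is not a sum of two squares.

Let $n=4$. We may assume that $k$ is algebraically closed, so that $H^{*,*}(k,\ZZ/2)=\FF_2[\tau]$. On $\RR\PP^4$, the class $z$ generates $H^1(\RR\PP^4;k^\times)\cong\ZZ/2$, so its reduction modulo $2$ is nonzero. This reduction is therefore $\tau w^2$, where $w$ generates $H^1(\RR\PP^4;\FF_2)$, and $z^2$ reduces to $\tau^2w^4$.

If $z^2$ vanished on $\RR\PP^3$, it would come from $\tilde H^{4,2}(S^4,\ZZ)=H^{0,2}(k,\ZZ)$, and $\tau^2$ would lift to an integral class. That class would be defined over a finitely generated subfield, and its $2$-adic realization would be a Galois invariant generator of $\ZZ_2(2)$. This is impossible, since the $2$-adic cyclotomic character of such a field has infinite image.
\end{proof}

\subsection{The original equivalence}
The map of Theorem \ref{main} cannot in general be taken to be $\theta^{-1}$.

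\begin{thm}
Over every scheme $S$, the equivalence $\theta$ of Gepner and Snaith refines to an equivalence of $E_1$ rings. If $S$ has a residue field of characteristic other than $2$, it does not refine to an equivalence of $E_2$ rings. If $S$ is an $\FF_p$-scheme, then $\theta_{(p)}$ refines to an equivalence of $E_\infty$ rings.
\end{thm}

\begin{proof}
Apply Propositions \ref{easy} and \ref{charp} to the series $1+x$, and extend the resulting maps over $B[1/\beta]$ as in Lemma \ref{equiv}. This proves the first and last statements. For $n=2$ we have $W=S^1$, and $z$ is the nonzero class $-1\in k^\times=H^{2,1}(S^1,\ZZ)$. The series $1+x$ has $a_2+a_3=0$, so Lemma \ref{power} gives the second statement.
\end{proof}

\subsection{Orientations and modules}
An $E_2$ ring has a monoidal category of modules, so Theorem \ref{main} has the following consequence.

\begin{cor}
Over every scheme there is an $E_2$ orientation $MGL\to\Sigma^\infty_+BGL[1/\beta]$, and there is an $\SH(S)$-linear monoidal equivalence between the $\infty$-categories of modules over $\Sigma^\infty_+BGL[1/\beta]$ and over $PMGL$.
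\end{cor}

\begin{proof}
Compose the $E_\infty$ map $MGL\to PMGL$ with the equivalence of Theorem \ref{main}. For the second statement, extend scalars along that equivalence.
\end{proof}

\end{document}
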